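\documentclass[orivec]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\df}[1]{{\it #1}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newtheorem{conj}{Conjecture}
\newtheorem{cs}{Case}

\begin{document}

\title{Two Stacks and Three Queues\\ Do Not Suffice for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An $s$-stack $q$-queue layout of a graph orders the vertices and splits the edges into $s$ sets without crossing edges and $q$ sets without nested edges. In 2017, Pupyrev found a planar graph with no $1$-stack $1$-queue layout and asked whether a few more stacks and queues are enough for all planar graphs.

We prove that there is a planar $3$-tree with no $2$-stack $3$-queue layout. Since three stacks or five queues suffice for every planar $3$-tree, the result is best possible for this class in the number of stacks, and within one in the number of queues. We also determine all pairs $(s,q)$ for which every $2$-tree has an $s$-stack $q$-queue layout.
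\end{abstract}

\section{Introduction}

Given a linear order on the vertices of a graph, a \df{stack} is a set of pairwise non-crossing edges and a \df{queue} is a set of pairwise non-nested edges. An \df{$s$-stack $q$-queue layout} is a vertex order together with a partition of the edges into $s$ stacks and $q$ queues. Such \df{mixed} layouts were proposed by Heath and Rosenberg~\cite{HR92}.

Much is known about planar graphs when only one kind of set is allowed. Four stacks always suffice~\cite{Yan89} and are sometimes needed~\cite{BKK20,Yan20}. A bounded number of queues suffices~\cite{DJM20}, and a recent preprint gives the bound $33$~\cite{Pup26}. Planar $3$-trees, which are obtained from a triangle by repeatedly inserting a vertex of degree three into a face, can be laid out with three stacks~\cite{Hea84} or with five queues, and some of them need four queues~\cite{ABG20}.

Heath and Rosenberg conjectured that one stack and one queue together are enough for every planar graph. Pupyrev~\cite{Pup17} gave a counterexample and raised the following problem.

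\begin{question}[Pupyrev~\cite{Pup17}]
Are there $s,q>0$ with $2<s+q\le4$ such that all planar graphs have $s$-stack $q$-queue layouts?
\end{question}

We give a negative answer whenever $s\le 2$. The counterexample withstands five stacks and queues in total.

\begin{theorem}\label{thm:main}
There is a planar $3$-tree that has no $2$-stack $3$-queue layout.
\end{theorem}

In particular, the pairs $(2,1)$, $(1,2)$, $(2,2)$ and $(1,3)$ all fail, and the lower bound of four queues from~\cite{ABG20} remains valid when two stacks are added for free. For $2$-trees the method gives a complete answer. It settles a question of Angelini et al.~\cite{ABK22}, who asked whether one stack and two queues suffice.

\begin{theorem}\label{thm:two}
All $2$-trees have $s$-stack $q$-queue layouts if and only if $s\ge2$ or $q\ge3$.
\end{theorem}

\paragraph{Proof Ideas and Organization.}
Theorem~\ref{thm:main} is proved in Section~\ref{sect:ce}. We work with an infinite planar $3$-tree that contains infinitely many copies of itself along every edge. By Ramsey's theorem the copies may be assumed to be laid out alike. Each copy then falls into intervals, called blocks, and every block is joined to at most eight others. If no edge lies inside a block, a parity argument removes the stacks and the lower bound of~\cite{ABG20} applies. The main work is to exclude edges inside blocks, which we do by tracking where the common neighbors of their endpoints lie. Section~\ref{sect:two} proves Theorem~\ref{thm:two}, and Section~\ref{sect:disc} lists what remains to be done.

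\paragraph{Related Work.}
Pupyrev's theorem has been extended to smaller classes: one stack and one queue are not enough for $2$-trees~\cite{ABK22} or for bipartite planar graphs~\cite{FKM23}. Bekos et al.~\cite{BFG19} asked how many queues a planar graph needs when at most three stacks are available.

Making many copies of a gadget uniform by Ramsey's theorem is an established technique for linear layouts; see, for example,~\cite{DEH22}. Our decomposition into increasing and decreasing blocks is close to the one that Depian et al.~\cite{DFG25} use for algorithmic purposes. Here it is applied repeatedly, and we compare the blocks of different levels.

\section{A Counterexample for Two Stacks and Three Queues}
\label{sect:ce}

Two edges with four distinct endpoints \df{cross} if their endpoints alternate in the order. They \df{nest} if both endpoints of one lie between those of the other. An edge \df{covers} the vertices strictly between its endpoints, and a \df{$k$-rainbow} is a set of $k$ pairwise nested edges. Stacks and queues are called \df{pages}. In this section every layout has two stacks and three queues.

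\paragraph{The graph.}
To \df{fill} a triangle, add a new vertex, its \df{apex}, adjacent to the three corners, and fill the three new triangles in the same way, without end. Let $U$ be the complete graph on two \df{poles} $u,v$ and two \df{terminals} $w,w'$, with the triangles $(u,w,w')$ and $(v,w,w')$ filled. Their apexes are denoted by $p$ and $r$. Every finite subgraph of $U$ is contained in a planar $3$-tree. Below, ``triangle'' always means a filled triangle of $U$. Every edge other than $uv$ lies in one.

The \df{fan} of the edge $xy$ in a triangle $(x,y,z_0)$ is the sequence $z_0,z_1,\dots$, where $z_{i+1}$ is the apex of $(x,y,z_i)$. For every $i\ge1$ there is a copy of $U$ with poles $x,y$ and terminals $z_{2i},z_{2i+1}$. These copies share only $x$ and $y$.

\paragraph{Limits and blocks.}
Let $\Lambda$ be a layout of $U$, fix a fan of $xy$, and write $t^i$ for the $i$-th copy of a vertex or edge $t$. By Ramsey's theorem and a diagonal argument, we can pass to a subsequence of the copies with the following property. For any two vertices $t,z$ and all sufficiently large $i,j$, the order of $t^i$ and $z^j$ depends only on whether $i<j$, $i=j$ or $i>j$. Also, the page of $e^i$ is eventually constant for every edge $e$. Taking $i=j$ large defines a new layout $\Lambda'$ of $U$, a \df{limit} of $\Lambda$ \df{at} $xy$. We call its poles $x$ and $y$. Every finite part of $\Lambda'$ occurs in $\Lambda$ infinitely often.

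For vertices $t,z$ other than the poles, write $t\sim z$ if $z^j$ lies between $t^i$ and $t^k$ for all large $i<j<k$. This happens exactly when the order of $t^i$ and $z^j$ for $i<j$ is opposite to their order for $i>j$. Otherwise their order does not depend on $i,j$ at all. Hence $\sim$ is an equivalence relation, and its classes are intervals of $\Lambda'$ that contain no pole. We call them \df{blocks}. The copies of the vertices of a block either all increase or all decrease with $i$; this is the \df{sign} of the block.

The edges between two blocks form their \df{link}, and linked blocks are \df{neighbors}. The \df{multiplicity} of a link is the number of pages it uses, and we speak of simple, double and triple links. Blocks joined by a non-simple link are \df{partners}. A block has eight \df{ports}: one for each stack, and a left and a right one for each queue. An edge leaving the block uses the port given by its page and, for a queue, its direction.

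\begin{lemma}\label{lm:blocks}
In every limit the following holds.
\begin{enumerate}
\item[(a)] All edges that leave a block through one port end in the same block or the same pole.
\item[(b)] A link consists of queue edges if its blocks have the same sign, and of stack edges otherwise.
\item[(c)] Two nested queue links have no queue in common, even if they share a block. If a queue edge leaves or covers a block, then its queue is not used inside that block.
\end{enumerate}
\end{lemma}

\begin{proof}
Copies of two vertices of one block occur in both orders, while copies of other pairs have a fixed order. Take two edges that leave a block and end in different blocks or poles. One choice of copies makes them cross. If they leave on the same side, another choice makes them nest. This proves (a). Two copies of an edge of a link cross if the signs agree and nest otherwise, which proves (b). In each situation of (c), the copies of the two edges can be chosen nested.
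\end{proof}

By (a), a port \df{leads to} at most one block or pole. By (b), neighbors and partners are either \df{stack} or \df{queue} neighbors and partners. We use the words \df{left} and \df{right} only for queue neighbors and partners. By (c), pairwise nested queue links have total multiplicity at most three.

If $\Lambda$ is itself a limit, we require in addition that the block of $\Lambda$ containing $t^i$ is eventually constant, and we say that $t$ \df{lies in} this block. This is possible because every block has at most eight neighbors, and $t^i$ is joined to $x$ or $y$ by a path of bounded length that avoids the poles of $\Lambda$. Every block of $\Lambda'$ then lies in one block of $\Lambda$. The \df{sub-blocks} of $B$ are $B$ itself and the blocks of iterated limits that lie in $B$. The following observation is used constantly.

\begin{quote}
An edge from a sub-block of $B$ to a vertex lying in a block $B'\ne B$ uses a port of $B$ that leads to $B'$. So a sub-block of $B$ has at most as many ports leading into $B'$ as the multiplicity of the link $BB'$.
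\end{quote}

For example, a block that is adjacent to a pole lying in $B$ and to another vertex lying in $B$ must lie in $B$ or in a partner of $B$.

\paragraph{Sinks and sources.}
The \df{rank} of a block is the number of queues used inside it, and a block of rank zero is \df{frozen}. Let $L(B)$ be the graph whose nodes are the neighbors of $B$ and whose edges are the links between them. A double queue link is \df{plain} if its two blocks have no common queue neighbor. Lemma~\ref{lm:blocks} gives the following facts.
\begin{itemize}
\item A block $B$ has at most one left, one right and one stack partner. The stack partner is isolated in $L(B)$.
\item Queue partners have rank at most one. They are both frozen unless their link is plain.
\end{itemize}

An edge inside $B$ \df{stays} if some limit at it has both terminals in $B$. If a limit at an edge inside $B$ has a terminal in a block $R\ne B$, then $R$ is a \df{sink} of $B$. Every sink is a partner. A block with a queue sink is a \df{source}. Now we can prove the main result.

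\medskip\noindent{\bf Theorem~\ref{thm:main}.} {\it There is a planar $3$-tree that has no $2$-stack $3$-queue layout.}

\begin{proof}
Otherwise every finite subgraph of $U$ has a layout, and so does $U$ by K\H{o}nig's lemma. Consider the blocks of all iterated limits of this layout. There are three possibilities: no block is a source; some source has a plain link to a sink; or there are sources, but none of them has such a link. They are refuted in Cases~\ref{cs:none}, \ref{cs:plain} and~\ref{cs:rest}, respectively.
\end{proof}

We first prove the lemmas that the cases share. The \df{Farey graph} is built from an edge by attaching a common neighbor to it, and then to every new edge, without end. The neighbors of $x$ inside a triangle $(x,z,z')$ form a Farey graph together with $z$ and $z'$. Let $T_k$ be the rooted tree of depth $k$ in which every non-leaf has infinitely many children. A block is \df{thick} if it contains every $T_k$. This holds if it has a subgraph in which all degrees are infinite, such as a Farey graph.

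\begin{lemma}\label{lm:thin}
Suppose that no edge of the block $B$ stays.
\begin{enumerate}
\item[(a)] If $B$ is frozen, then it is not thick.
\item[(b)] If $B$ has at most one sink and no triple link to a sink, then $B$ does not contain four triangles that share a vertex and are otherwise disjoint. In particular, it contains no Farey graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of $B$ has infinitely many common neighbors in a sink, reached through a fixed pair of ports. Two edges with the same pair cannot nest. Indeed, choose distinct common neighbors $z,z'$ for them. Among the four edges to $z$ and $z'$, the two in one page would cross and the two in the other page would nest, although both pages are of the same kind. Thus rainbows in $B$ have bounded size, and in (b) no two edges nest.

Of four triangles as in (b), two lie on the same side of the common vertex, or two have a vertex on each side of it. In both cases two edges nest, which proves (b).

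For (a) we show by induction that a layout of $T_k$ in stacks has a $k$-rainbow. Take a limit of the subtrees below the root, with the root as the only pole. If it has a link, the copies of an edge of that link form an infinite rainbow. Otherwise it is a single block, and by induction it has a $(k-1)$-rainbow. The copies of this rainbow lie side by side, so an edge from the root covers one of them.
\end{proof}

\begin{lemma}\label{lm:farey}
Let $(g,z,z')$ be a triangle with $z,z'$ in a block $B$ and $g$ in another block $K$. If the component of $K$ in $L(B)$ contains no sink of $B$, then $B$ contains a Farey graph.
\end{lemma}

\begin{proof}
The fan of $zz'$ that starts at $g$ eventually visits $B$ or a sink. It cannot leave the component of $K$ before it visits $B$. So some triangle $(g',z,z')$, with $g'$ in that component, has its apex $z''$ in $B$. Repeat the argument in $(g',z,z'')$ and in $(g',z',z'')$.
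\end{proof}

An edge $zz'$ inside $B$ is a \df{base} for a pole $x$ if $(x,z,z')$ is a triangle. If the apex of such a triangle is outside $B$, its block is an \df{escape} of $x$ from $B$. Lemma~\ref{lm:farey} gives:
\begin{quote}
$(\ast)$ If $B$ contains a base for $x$ but no Farey graph, then $x$ has an escape, and the component of every escape in $L(B)$ contains a sink.
\end{quote}

\begin{lemma}\label{lm:stacks}
Let $w,w',p,r$ lie in one block $C$. Suppose that all edges from $u$ to $C$ are in the first stack and all edges from $v$ to $C$ are in the second. Up to exchanging $u$ and $v$ together with the stacks, there are a queue edge $e$ inside $C$ and a vertex $z\in\{w,w',r\}$ such that $e$ covers $z$ and every vertex of $C$ joined to $z$ in the first stack, other than the ends of $e$.
\end{lemma}

\begin{proof}
If $p$ is not between the terminals, an edge from $p$ to one terminal covers the other terminal. The same holds for $r$. Otherwise $ww'$ covers $r$. So, up to symmetry, an edge $e$ between two neighbors of $u$ covers a neighbor $z$ of $v$. In the first situation $z$ is adjacent to both poles, and in the second $e$ also covers $p$. Hence $e$ is in neither stack. The edges from $u$ to the ends of $e$ give the last assertion.
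\end{proof}

The next lemma uses the theorem of Alam et al.~\cite{ABG20} that some planar $3$-tree has no $3$-queue layout. No other published result on layouts is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lm:sep}
Call a triangle \df{split} if its vertices lie in three distinct blocks. Starting from any split triangle and descending through split subtriangles, one can reach a split triangle whose apex lies in the block of one of its corners.
\end{lemma}

\begin{proof}
Otherwise every $K_4$ inside the triangle meets four distinct blocks. If these always have equal signs, then all edges are queue edges, contrary to~\cite{ABG20}. A block has only two stack ports, so the signs are never divided three to one. Hence some $K_4$ has two blocks of each sign, and all stack ports of these four blocks lead to one another.

Consider a subtriangle formed by the apex of this $K_4$. By induction, the apex of every triangle inside it lies in the one block of the four that the triangle misses. Choose an edge $xy$ of the subtriangle on a stack link $XY$, and take a limit at $xy$. The terminals lie in the two other blocks, and the apex of $(x,w,w')$ lies in $Y$. One terminal lies in a block joined to $Y$ by a simple stack link. It is adjacent to both $y$ and this apex, which needs two ports.
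\end{proof}

\begin{lemma}\label{lm:lonely}
Let $P$ and $Q$ be linked frozen blocks with no common neighbor, and let their link be simple or a stack link. Then $P$ or $Q$ is thick. This applies, in particular, to any two linked sub-blocks of a frozen block.
\end{lemma}

\begin{proof}
Take a limit at an edge $xy$ with $x\in P$ and $y\in Q$. By symmetry, $w$ lies in $P$. Every vertex adjacent to $y$ and to a vertex lying in $P$ lies in $P$ or $Q$. If the link is simple, a block that lies in $P$ and is adjacent to $y$ has no further port into $Q$. If it is a stack link, the block of $w$ spends both stack ports on the poles, so it has no neighbor in $P$ or $Q$. In both cases $w'$ and all neighbors of $y$ inside $(y,w,w')$ lie in $P$, so $P$ is thick.

Linked sub-blocks of a frozen block $B$ have opposite signs. A common neighbor would have a queue link to one of them and a stack link to the other. This is impossible inside $B$, and it is impossible outside $B$ by Lemma~\ref{lm:blocks}(b).
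\end{proof}

\begin{lemma}\label{lm:frozen}
No edge of a frozen block stays. Consequently, a frozen block is not thick, and no two of its sub-blocks are linked.
\end{lemma}

\begin{proof}
Let $m(B)$ be the number of ports of $B$ that lead to queue partners. Choose a frozen block $B$ with a staying edge $xy$ and with $m(B)$ minimum. By Lemmas~\ref{lm:thin} and~\ref{lm:lonely}, frozen blocks with smaller $m$ are not thick, and two of them inside a common frozen block are not linked.

Take a limit at $xy$ with both terminals in $B$, and let $C$ be the block of $w$. Its stack ports lead to $x$ and $y$. So $C$ has no stack neighbor and no neighbor in $B$, and $w'\in C$. By Lemma~\ref{lm:stacks}, some pole has an escape. Every escape lies in a queue partner of $B$ and spends one port of that link on a pole. On that side, $C$ has no partner if the link is double, and no triple link if it is triple. Hence $m(C)<m(B)$. By $(\ast)$, the poles have escapes $T_x$ and $T_y$ whose components in $L(C)$ contain sinks. All links in $L(C)$ are queue links.

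Suppose first that $T_x$ lies in a triple partner $B^+$ of $B$, say the right one. The block $B^+$ is frozen and is not linked to any left neighbor of $B$. So all right neighbors of $C$ are isolated in $L(C)$. Thus $T_x$ is a sink, and its left ports lead to $x$ and twice to $C$. It follows that $T_y$ lies in a left partner of $B$, so $m(B)\ge5$.

Take a limit at an edge $zz'$ of $C$ with a terminal in $T_x$, and let $D$ be the block of that terminal. It has no left neighbor, so every block adjacent to both $z$ and $D$ lies in $T_x$. Such a block, like $D$, has no left partner and hence has $m\le3$. So it is not linked to $D$. Therefore both terminals are in $D$ and $z$ has no escape. Then $D$ is thick, a contradiction.

So both $T_x$ and $T_y$ lie in double partners of $B$, and $T_x\neq T_y$. Since $C$ has a sink, they lie on the same side, say in the left partner $B^-$. The only sink $R$ of $C$ lies in the right partner $B^+$. As $T_x$ is connected to $R$, a link joins a left and a right neighbor of $B$, so $BB^+$ is double. Besides $T_x$, $T_y$ and $R$, the block $C$ has at most one neighbor on each side. These neighbors and $R$ lie in distinct neighbors of $B$. One of them is linked to $T_x$ or $T_y$, so $B^-$ is frozen, and $T_x,T_y$ are not linked.

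Only one right port of $B^-$ does not lead to $B$. Hence at most one of $T_x,T_y$ is linked to a neighbor of $C$ lying to the right of $B^-$; say $T_y$ is not. Then $T_y$ is linked to the third left neighbor $K$ of $C$, which lies to the left of $B^-$. By Lemma~\ref{lm:blocks}(c), $K$ is not linked to a right neighbor of $C$, so it is linked to $T_x$. The right ports of $K$ thus lead to $C$, $T_x$ and $T_y$. So $K$ lies in a double partner of $B^-$, and the link $KT_y$ is simple. Consequently $T_y$ has no queue partner, and it is not thick.

Finally, take a limit at $yw$ in the triangle $(y,w,w')$. Its terminals lie in $C$ or $T_y$. They are not both in $C$, by Lemma~\ref{lm:thin}(b). They are not one in each, because the link $CT_y$ is simple and $w\in C$ is a pole. So both lie in $T_y$, where their copies form triangles with $w$. The only possible sink of $T_y$ is a stack partner, which is isolated in $L(T_y)$. By Lemma~\ref{lm:farey}, $T_y$ is thick, a contradiction.
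\end{proof}

We turn to blocks of positive rank. A block is \df{closed} if none of its sub-blocks is a source. It is \df{tame} if it is closed, or if it has rank one and at most one queue partner. It is \df{good} if it is frozen or tame and no edge of any of its sub-blocks stays. Frozen blocks are good, and so are sub-blocks of good blocks. By Lemma~\ref{lm:thin}, a good block contains no Farey graph if it is frozen, or closed, or has no stack partner.

A \df{region} is a block of rank one, or a closed block of rank two whose sub-blocks of smaller rank are good. If there is no source, we also treat the whole layout as a closed block of rank three that contains the poles and has no neighbors. It is a region if all blocks of smaller rank are good.

A port of a sub-block is \df{inner} if it leads to a block or pole lying in the region. A sub-block with an inner queue port has smaller rank than the region, so it is good. This includes every sub-block with three inner ports. A sub-block of a region $B$ is \df{exceptional} if it is a source, both its stack ports lead to blocks outside $B$, and it has neighbors in two queue partners of $B$.

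\begin{lemma}\label{lm:region}
Let $B$ be a region, and let $P$ be a sub-block of $B$.
\begin{enumerate}
\item[(a)] If $R$ is a queue sink of $P$, then the link $PR$ is plain. If moreover $P$ is not exceptional, then no other block in the component of $R$ in $L(P)$ lies in $B$ or in a partner of $B$.
\item[(b)] Let $P$ be good and not exceptional. If a triangle has two vertices in $P$ and one in another sub-block $K$ of $B$, then $K$ is the stack partner of $P$.
\item[(c)] No triangle has its vertices in three distinct good sub-blocks of $B$.
\item[(d)] No two good sub-blocks of $B$ are stack partners.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The region is not closed, so it has rank one. Let $c$ be the queue used inside it. No edge of $c$ leaves or covers $B$. So $R$ lies in a partner of $B$, say the right one, and $PR$ uses the other two queues. A common queue neighbor of $P$ and $R$ would give a link in $c$ that leaves or covers $B$. Hence $PR$ is plain.

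A neighbor $Z$ of $R$ in $L(P)$ therefore spends its stack ports on $P$ and $R$. Then $B$ has no stack partner, and $Z$ lies outside $B$ and its partners. The only further block of $L(P)$ that can be linked to $Z$ is the second stack neighbor $S$ of $P$. If it is, then by Lemma~\ref{lm:blocks}(b) it also lies outside $B$ and its partners. In that case $P$, not being exceptional, has no neighbor in a left partner of $B$. So $S$ and the left neighbors of $P$ outside $B$ lie in blocks with simple links to $B$, and they have no neighbor in $B$ except $P$. The component of $R$ consists of $R$, $Z$ and such blocks only.

(b) Suppose that $K$ is not the stack partner. By (a), its component in $L(P)$ has no sink, so $P$ contains a Farey graph. Hence $P$ is neither frozen nor closed, and $B$ has rank one. Then $PK$ is a stack link, so $P$ has no stack partner. This contradicts the goodness of $P$.

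(c) A block adjacent to three sub-blocks of $B$ lies in $B$, because $B$ has no triple link. It has three inner ports, so it is good. By Lemma~\ref{lm:sep}, there are three pairwise linked good sub-blocks $P,K,K'$ and a triangle with two vertices in $P$ and one in $K$. The block $K$ is not the stack partner of $P$, since it is not isolated in $L(P)$. By (b), $P$ is exceptional, so $B$ has rank one and $PK$, $PK'$ are queue links. Then so is $KK'$. But two of these three links are nested, and only one queue is used inside $B$.

(d) Let $P,Q$ be such partners. They have no common neighbor. Take a limit at an edge between them, with $w$ in $P$, say, and let $y$ be the pole in $Q$. Both terminals lie in $P\cup Q$. Their blocks are good and have a stack port leading to a pole, so they are not exceptional and have no stack partner. If the two blocks coincide, then $y$ has an escape by $(\ast)$. It lies in $P\cup Q$, contrary to (b). If they differ, the apex of $(y,w,w')$ lies in $P\cup Q$, contrary to (b) or (c).
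\end{proof}

\begin{lemma}\label{lm:tame}
No edge of a tame block of rank at most two stays.
\end{lemma}

\begin{proof}
We use induction on the rank, and then on the number of queue partners. Rank zero is Lemma~\ref{lm:frozen}. Let $B$ be a tame block of rank one or two with a staying edge. It is a region without exceptional sub-blocks. Consider any iterated limit whose poles and terminals lie in $B$. We claim that the terminals lie in one block $C$ of the same rank as $B$.

Suppose that they lie in different blocks. Both have three inner ports, so they are good, and by Lemma~\ref{lm:region}(d) they are not stack partners. The apex $p$ lies in $B$, since $B$ has no triple link. If it is in one of the two blocks, this contradicts Lemma~\ref{lm:region}(b). Otherwise its block has three inner ports, which contradicts Lemma~\ref{lm:region}(c). So both terminals lie in one block $C$.

Suppose that $C$ has smaller rank. Then it is good, and it is frozen or closed. By $(\ast)$, a pole has an escape $T$ whose component contains a sink. The block $T$ lies in $B$ or in a partner of $B$. It is not a queue sink, since all ports of such a sink towards $B$ lead to $C$. By Lemma~\ref{lm:region}(a), $T$ is the stack partner of $C$. Its edges to the pole are then queue edges, so by Lemma~\ref{lm:blocks}(b) it lies in $B$. Thus $T$ is good, contrary to Lemma~\ref{lm:region}(d). This proves the claim.

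In particular, $C$ has no inner queue port, and its stack ports lead to the two poles. So every escape lies in a queue partner of $B$. Suppose there is one. Then $C$ has fewer queue partners than $B$, so none of its edges stays, and it has a queue sink. Hence $B$ is not closed and has a single queue partner. But then $C$ has none, a contradiction.

So the poles $u,v$ have no escapes. Let $e$ and $z$ be as in Lemma~\ref{lm:stacks}, and take a limit at $vz$ along a fan that starts in $C$. Its terminals lie in $C$. By the claim, they lie in a block $C'$ of the same rank as $B$, and they are joined to $v$ and $z$ in different stacks. The edges to $v$ are in the second stack, so those to $z$ are in the first. Hence $e$ covers all late copies of the terminals, and its queue is not used inside $C'$. So $C'$ has smaller rank than $B$, a contradiction.
\end{proof}

We can now treat the three cases of Theorem~\ref{thm:main}.

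\begin{cs}[no source]\label{cs:none}
It is impossible that no block is a source.
\end{cs}

\begin{proof}
All blocks would be closed, and those of rank at most two would be good by Lemma~\ref{lm:tame}. So the whole layout would be a region. The proof of Lemma~\ref{lm:tame} applies to this region without change and gives a contradiction.
\end{proof}

\begin{cs}[a plain link]\label{cs:plain}
No source has a plain link to a sink.
\end{cs}

\begin{proof}
Let $B$ have a plain link to a sink $B'$, say on the right. Take a limit at an edge $xy$ of $B$ with $w$ in $B'$, and let $C$ be the block of $w$. Its two ports towards $B$ lead to $x$ and $y$. The terminal $w'$ lies in $B$ or in a partner of $B$, and it is adjacent to $w$. Since the link is plain, $w'$ lies in $B'$.

We claim that $w'\in C$ and that no escape lies in $B'$. If $B'$ is frozen, this is Lemma~\ref{lm:frozen}. Otherwise $B'$ is a region of rank one. Its sub-blocks adjacent to a pole have no left partner, so they are good by Lemma~\ref{lm:tame}. The blocks of the terminals have no neighbor in $B$, so they are not exceptional.

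Suppose that these two blocks differ. The apex of $(x,w,w')$ lies in $B'$ or in a partner of $B'$. It is not in $B$, and no other partner of $B'$ is linked to $B$. So it lies in $B'$, contrary to Lemma~\ref{lm:region}(b)--(d). An escape in $B'$ contradicts Lemma~\ref{lm:region}(b) and (d). This proves the claim.

Since $BB'$ is plain, every escape is now a stack neighbor of $C$ outside $B'$. It spends its two stack ports on $C$ and on its pole. If both poles have escapes, then these are the two stack neighbors of $C$, and their components contain no sink. As $C$ is good and has no stack partner, this contradicts $(\ast)$.

So one pole, say $x$, has no escape. All its neighbors inside $(x,w,w')$ lie in $C$. Take a limit at $xw$ in this triangle. By the argument for the claim, the new terminals lie in one good block $D$, and $x$ has no escape from $D$. Thus $D$ contains a Farey graph. But $D$ has a port leading to $w$, which lies in $B'$. So $D$ is frozen or has no stack partner, a contradiction.
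\end{proof}

\begin{cs}[other links]\label{cs:rest}
If no source has a plain link to a sink, then there is no source.
\end{cs}

\begin{proof}
First, every block of rank one or two is closed. For rank one, this follows from Lemma~\ref{lm:region}(a). A block of rank two has no queue partner. So with a source it contains the queue sink and all common queue neighbors of the two, and a link that is not plain would need three queues inside the block. By Lemma~\ref{lm:tame} we obtain:
\begin{quote}
$(\dagger)$ A block of rank one or two that contains an edge has a stack partner.
\end{quote}

Choose a source $B$, without stack neighbors if such a source exists. In the two claims below, $x$ is a pole of an iterated limit and lies in $B$. Moreover, $D$ is a block of that limit which lies in a frozen queue neighbor $E$ of $B$ and contains a base for $x$. A \df{step from $D$} is a limit at $xz$ in a triangle $(x,z,z')$, where $zz'$ is a base in $D$.

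By Lemmas~\ref{lm:frozen} and~\ref{lm:blocks}(b), a stack neighbor of $D$ lies outside $E$, in a block whose sign is opposite to that of $B$. So it can be joined to $x$ only by stack edges.

\smallskip\noindent{\it Claim 1. Some step from $D$ has a terminal in a queue neighbor of $D$.}

If all steps have both terminals in $D$, then every end of a base has infinitely many neighbors that are ends of bases, and $D$ is thick. So it suffices to show that no step has a terminal in a stack neighbor of $D$.

Suppose that one does. Let $S$ be the first stack neighbor of $D$ that its fan visits. The stack ports of $S$ lead to $x$ and $D$. In particular, $B$ has a stack neighbor, and the fan enters $S$ from $D$. By Lemma~\ref{lm:farey}, $S$ is connected to a sink in $L(D)$. This requires a queue link from $S$ to the other stack neighbor $Z$ of $D$, and a link from $Z$ to a queue neighbor of $D$. Thus $Z$ is not adjacent to $x$, and the terminal lies in $S$.

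The link $DS$ is simple, so the other terminal lies in $S$ too. Now $S$ contains an edge, has rank at most two and has no stack partner. By $(\dagger)$ it is frozen. The two terminals therefore lie in one frozen block, whose stack ports lead to the poles. By Lemma~\ref{lm:frozen}, this block is a source without stack neighbors, contrary to the choice of $B$.

\smallskip\noindent{\it Claim 2. Let $E$ be the right partner of $B$, and let $D$ have no left partner. Then no step from $D$ has a terminal in a right neighbor of $D$. The same holds with left and right exchanged.}

Suppose that a step at $xz$ has such a terminal. It lies in a block $K$ to the right of $E$ that is linked to both $B$ and $E$. So $BE$ is double and $BK$ is simple. A stack partner of $D$ is not adjacent to $x$, so by $(\ast)$ the block $D$ has a queue sink. Hence $E$ has a right partner. By Lemma~\ref{lm:blocks}(c), this partner is $K$ or lies beyond $K$, and $K$ is frozen.

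Let $W$ be the block of the terminal. Two of its left ports lead to $x$ and $z$. By Lemma~\ref{lm:blocks}(c), the only queue neighbor of $W$ that can be adjacent to $x$ is the block $W^-$ at its third left port, and then $W^-$ lies in $E$. In that case $EK$ is double and $WW^-$ is simple. So $W^-$ has no right partner. It has no left partner either, because one of its two ports towards $B$ leads to $x$. By Lemmas~\ref{lm:farey} and~\ref{lm:frozen}, no triangle has two vertices in $W^-$ and one in $W$.

A stack neighbor of $W$ has no ports for both $x$ and $z$, nor for both $x$ and $W^-$. So the other terminal is in $W$ or $W^-$. In the latter case, the apex of the triangle formed by $x$ and the terminals is in $W$. Either way, $W$ contains a base for $x$. By Claim~1, a step from $W$ has a terminal in $W^-$. As $WW^-$ is simple, its other terminal also lies in $W^-$. This gives a triangle with two vertices in $W^-$ and one in $W$, a contradiction.

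\smallskip
Now take a limit at an edge $xy$ of $B$ with $w$ in a queue sink $B'$, say on the right. The link is not plain, so $B$ and $B'$ are frozen. Let $C$ be the block of $w$. Two of its left ports lead to $x$ and $y$. We show that the third leads to a block $T$ adjacent to both poles. If $w'\in C$, apply Claims~1 and~2 to each pole. Otherwise $w'$ does not lie in $B'$, by Lemma~\ref{lm:frozen}. So it lies in $B$ or in the left partner of $B$, and its block is $T$.

Thus $T$ lies in $B$ or in the left partner of $B$, and the link $TC$ is simple. By Lemma~\ref{lm:blocks}(c), $T$ is not linked to a right neighbor of $C$. If $T$ lies in $B$, its stack ports lead to the poles. Then $T$ and $C$ have no common neighbor, contrary to Lemmas~\ref{lm:lonely} and~\ref{lm:frozen}.

So $T$ lies in the left partner of $B$, which is frozen, and the right ports of $T$ lead to $x$, $y$ and $C$. No other block is adjacent to all of $x$, $C$ and $T$. We may assume that $C$ contains a base for $x$. This is clear if $w'\in C$. If $w'\in T$, the apex of $(x,w,w')$ is in $C$ or $T$, and these two blocks play symmetric roles.

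By Claims~1 and~2, a step from $C$ has a terminal in $T$. Since $TC$ is simple, both its terminals lie in $T$, and they form a base for $x$ in one block $D$. The block $D$ has no right neighbor: two of its right ports lead to the poles of the step, and the third is the port of $T$ that leads to $y$. Claims~1 and~2 for $D$ now contradict each other.
\end{proof}

\section{Mixed Layouts of $2$-Trees}
\label{sect:two}

A $2$-tree is built from an edge by repeatedly adding a \df{child} of an existing edge, that is, a new vertex adjacent to both its ends. We use three known results. Every $2$-tree has a $2$-stack layout and a $3$-queue layout~\cite{RM95}. Some $2$-tree has no $2$-queue layout~\cite{Wie17}. Some $2$-tree has no $1$-stack $1$-queue layout~\cite{ABK22}.

\medskip\noindent{\bf Theorem~\ref{thm:two}.} {\it All $2$-trees have $s$-stack $q$-queue layouts if and only if $s\ge2$ or $q\ge3$.}

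\begin{proof}
It remains to refute one stack and two queues. Start with poles $u,v$ and one child $w$ of $uv$, the terminal. Give every edge other than $uv$ infinitely many children, recursively. If all $2$-trees had layouts, so would this graph. Every edge other than $uv$ carries infinitely many copies of the graph, so limits and blocks are defined as before, now with five ports. A limit at an edge of a frozen block cannot have its terminal in that block, as this needs two stack ports. By the proof of Lemma~\ref{lm:thin}(a), no frozen block is thick.

Suppose that an edge inside a block $B$ has infinitely many children outside $B$. Then $B$ has a partner $B'$, and their link uses both queues. So $B$ and $B'$ are frozen and have no common neighbor. Let $xy$ be an edge with $x\in B$ and $y\in B'$. We show by induction on $i+j$ that, using only descendants of $xy$, either $x$ is the root of a $T_i$ in $B$ or $y$ is the root of a $T_j$ in $B'$.

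This is trivial if $i=0$ or $j=0$. Otherwise we may assume by symmetry that infinitely many children $x'$ of $xy$ lie in $B$. Apply the statement for $(i-1,j)$ to each edge $x'y$. Either $y$ is the root of a $T_j$, or every $x'$ is the root of a $T_{i-1}$, and these trees combine to a $T_i$. Hence $B$ or $B'$ is thick, a contradiction.

So an edge inside a block has almost all its children in that block, and the block contains every $2$-tree. By~\cite{ABK22}, it uses both queues and therefore has no queue port in use. Thus a block with two ports in use contains no edge.

It follows that $w$ and a child $z$ of $uw$ lie in distinct blocks that contain no edges. Every child of $wz$ lies in a third block. As there is only one stack, three pairwise linked blocks have the same sign. By induction, all edges among the descendants of $wz$ are queue edges. So every $2$-tree has a $2$-queue layout, contrary to~\cite{Wie17}.
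\end{proof}

\section{Discussion}
\label{sect:disc}

Theorem~\ref{thm:main} falls short of a full description of the mixed layouts of planar $3$-trees. Together with the upper bounds of~\cite{Hea84,ABG20}, it decides every pair $(s,q)$ except those with $s\le2$ and $q=4$. We have not been able to treat four queues. A double link then leaves two queues unused, and the analysis in Lemma~\ref{lm:frozen} and Case~\ref{cs:rest} no longer closes. We expect that mixing does not help for this class, just as it does not for $2$-trees.

\begin{conj}
There is a planar $3$-tree that has no $2$-stack $4$-queue layout.
\end{conj}

We also prove nothing about three stacks. A counterexample there cannot be a planar $3$-tree, and a stack partner need not be isolated among the neighbors of a block. It would be interesting to know whether some planar graph has no $3$-stack $3$-queue layout. Finally, our use of compactness gives no explicit bound on the size of the counterexamples, and we do not know how small they can be.

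\begin{thebibliography}{99}

\bibitem{ABG20}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Queue layouts of planar 3-trees. Algorithmica 82(9), 2564--2585 (2020)

\bibitem{ABK22}
Angelini, P., Bekos, M.A., Kindermann, P., Mchedlidze, T.: On mixed linear layouts of series-parallel graphs. arXiv:2008.10475 (2020)

\bibitem{BFG19}
Bekos, M.A., F\"orster, H., Gronemann, M., Mchedlidze, T., Montecchiani, F., Raftopoulou, C., Ueckerdt, T.: Planar graphs of bounded degree have constant queue number. arXiv:1811.00816 (2018)

\bibitem{BKK20}
Bekos, M.A., Kaufmann, M., Klute, F., Pupyrev, S., Raftopoulou, C., Ueckerdt, T.: Four pages are indeed necessary for planar graphs. Journal of Computational Geometry 11(1), 332--353 (2020)

\bibitem{DFG25}
Depian, T., Fink, S.D., Ganian, R., Surianarayanan, V.: Linear layouts revisited: Stacks, queues, and exact algorithms. arXiv:2508.16319 (2025)

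\bibitem{DEH22}
Dujmovi\'c, V., Eppstein, D., Hickingbotham, R., Morin, P., Wood, D.R.: Stack-number is not bounded by queue-number. Combinatorica 42, 151--164 (2022)

\bibitem{DJM20}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.: Planar graphs have bounded queue-number. Journal of the ACM 67(4), article 22 (2020)

\bibitem{FKM23}
F\"orster, H., Kaufmann, M., Merker, L., Pupyrev, S., Raftopoulou, C.: Linear layouts of bipartite planar graphs. arXiv:2305.16087 (2023)

\bibitem{Hea84}
Heath, L.S.: Embedding planar graphs in seven pages. In: Symposium on Foundations of Computer Science, pp. 74--83 (1984)

\bibitem{HR92}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues. SIAM Journal on Computing 21(5), 927--958 (1992)

\bibitem{Pup17}
Pupyrev, S.: Mixed linear layouts of planar graphs. In: Graph Drawing and Network Visualization (GD 2017), LNCS 10692, pp. 197--209. arXiv:1709.00285

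\bibitem{Pup26}
Pupyrev, S.: Tripod reordering: A 33-queue layout of planar graphs. arXiv:2611.14817 (2026)

\bibitem{RM95}
Rengarajan, S., Veni Madhavan, C.E.: Stack and queue number of 2-trees. In: Computing and Combinatorics Conference, pp. 203--212 (1995)

\bibitem{Wie17}
Wiechert, V.: On the queue-number of graphs with bounded tree-width. Electronic Journal of Combinatorics 24(1), P1.65 (2017)

\bibitem{Yan89}
Yannakakis, M.: Embedding planar graphs in four pages. Journal of Computer and System Sciences 38(1), 36--67 (1989)

\bibitem{Yan20}
Yannakakis, M.: Planar graphs that need four pages. Journal of Combinatorial Theory, Series B 145, 241--263 (2020)

\end{thebibliography}

\end{document}
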